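# A short proof that equations over free Q-groups are decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kharlampovich and Myasnikov proved that finite systems of equations over a free $\mathbb Q_\pi$-group can be solved algorithmically for every recursive set of primes $\pi$. We give a short proof from Makanin's theorem and elementary Bass–Serre theory. The algorithm is a reachability test in an explicit finite graph. The proof also shows that solvability over a free $\mathbb Q$-group is in PSPACE.

## 1. Introduction

Let $\pi$ be a set of primes and let $R=\mathbb Q_\pi=\mathbb Z[1/\ell:\ell\in\pi]$. A *$\pi$-number* is a positive integer whose prime factors all lie in $\pi$. An *$R$-group* is a group in which $g\mapsto g^N$ is a bijection for every $\pi$-number $N$. By uniqueness of roots, roots of commuting elements commute. Setting $g^{m/N}=(g^{1/N})^m$ shows that this definition agrees with the axiomatic one in [KM].

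The *completion* $G^R$ is the universal $R$-group receiving a homomorphism from $G$. If $F$ is a free group, then $F^R$ is the *free $R$-group*. Its elements are given by expressions built from a basis of $F$ using products and exponents in $R$.

**Theorem 1** (Kharlampovich–Myasnikov [KM]). *If $\pi$ is recursive, there is an algorithm that decides whether a finite system of equations with coefficients in $F^R$ has a solution in $F^R$, and finds one if it does.*

**Previous work.** The case $\pi=\varnothing$ is Makanin's theorem [M]: given a finite alphabet and a finite system of equations over the free group on it, one can decide whether the system has a solution. That problem is in PSPACE [DGH, Theorem 1].

The only proof of Theorem 1 that I know of is the one in [KM], which was extended to $\mathbb Q$-completions of torsion-free hyperbolic groups in [KLM]. It adjoins roots one at a time, builds representatives from "connectors" by studying overlaps of periodic words, and classifies the resulting van Kampen diagrams. Three further arguments bound the exponents, the degrees of the roots, and the number of roots in a minimal solution. It ends with Makanin's algorithm with subgroup constraints.

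**What is new.** The proof below makes three simplifications.

1. A normal form built from double cosets replaces the connectors and diagrams. Multiplying two normal forms costs at most four relations (Lemma 4).
2. All cyclic centralizers are extended at once. After the first stage, every element that needs a root therefore acts as a translation on the tree of the preceding stage. A six-sided relation then reduces to a three-sided one by conjugation (Lemma 5). No overlap estimates or bounds on powers in a solution are needed.
3. The algorithm searches a finite graph of systems, along whose edges solutions visibly pull back. No minimal solutions are needed.

Section 7 gives three by-products that I have not found in the literature: a bound on the primes that matter, the PSPACE bound, and a transfer theorem from $G$ to $G^R$.

**Credit and tools.** From [KM] I keep the overall plan: descend a tower of root extensions without increasing the number of essential triangles, control denominators by linear algebra, and use finiteness. Lifting equations to a free group through canonical representatives is due to Rips and Sela [RS]. The tower is Baumslag's [B], in the form used by Myasnikov and Remeslennikov [MR]. Lemma 5 adapts Delzant and Potyagailo's idea of sending vertices of triangles to ends of a tree [DP]; see also [LT].

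The proof of Theorem 1 quotes only Makanin's theorem (without constraints), Smith normal form, and basic facts about amalgams and trees [S].

## 2. The algorithm

We write an equation $w=1$ as the word $w$, not necessarily reduced. A *system* is a finite set of words. Let $B$ be the finite set of basis elements occurring in the input. We call them *constants*.

Working from the inside out, replace each power $w^{m/N}$ in a coefficient by a new variable $z$ with the equation $z^Nw^{-m}$. This is valid because roots are unique. Split long words using new variables, and pad short ones with a variable $t$ subject to $ttt^{-1}$. We obtain an equivalent system $S_0$ of $M\ge1$ words, each with exactly three letters.

Fix a set $X$ of $15M$ variables containing those that occur in $S_0$. Call a system *small* if it has at most $13M$ words, each a product of at most six powers $x^k$ with $x\in B\cup X$ and $|k|\le 27^M$. Let $\mathcal G$ be the finite directed graph whose vertices are the small systems and whose edges are of two kinds.

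* **Substitution edges.** There is an edge $S\to T$ if some endomorphism $\theta$ of the free group $F(B\cup X)$ fixes $B$ pointwise and sends each word of $S$ to a product of at most four conjugates of words in $T^{\pm1}$.

* **Root edges.** Let $Y\subseteq X$ and let $N\le27^M$ be a $\pi$-number. Form $S[Y,N]$ from $S$ by treating each word $w$ that involves $Y$ as follows. Replace $w$ by the word $w^*$ in which every letter outside $Y^{\pm1}$ is raised to the power $N$, and add the commutator of each pair of letters of $w$. There is an edge $S\to S[Y,N]$ if both systems are small.

**Theorem 2.** *For any set of primes $\pi$, the system $S_0$ has a solution in $F^R$ if and only if some vertex of $\mathcal G$ reachable from $S_0$ (possibly $S_0$ itself) has a solution in $F$.*

*Proof of "if".* We pull a solution $\sigma$ in $F^R$ back along an edge. For a substitution edge, take $\sigma\circ\theta$.

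For a root edge, put $\tau(y)=\sigma(y)^{1/N}$ for $y\in Y$, and $\tau=\sigma$ on the other variables. Words not involving $Y$ are unaffected. If $w$ involves $Y$, the $\sigma$-values of its letters commute, and hence so do their $\tau$-values. Thus $\tau(w)^N=\sigma(w^*)=1$, so $\tau(w)=1$. ∎

*Proof of Theorem 1 from Theorem 2.* The root edges are computable because $\pi$ is recursive. To test for a substitution edge $S\to T$, try all choices of a list of at most four words of $T^{\pm1}$ for each word of $S$. Each choice gives a system of equations over $F(B\cup X)$, whose unknowns are the elements $\theta(x)$ and the conjugators.

Makanin's theorem therefore lets us construct $\mathcal G$ and decide which vertices have a solution in $F$. If such a vertex is reachable from $S_0$, find its solution and the required endomorphisms $\theta$ by enumeration. Pulling back gives explicit expressions for a solution of $S_0$. ∎

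It remains to prove "only if" in Theorem 2. Nothing in that argument needs to be effective. The case $\pi=\varnothing$ is trivial, so assume $\pi\neq\varnothing$. The additive group $R$ is then not cyclic.

## 3. The tower

A subgroup $Z\le A$ is *malnormal* if $Z\cap aZa^{-1}=1$ for all $a\in A\setminus Z$. "Centralizer" will always mean the centralizer of a nontrivial element. Call a group *good* if it is torsion-free and each centralizer is malnormal and isomorphic to $\mathbb Z$ or $R$. Free groups are good.

Let $A$ be good. Choose representatives $U_i=\langle u_i\rangle$, $i\in I$, of the conjugacy classes of its cyclic centralizers. Since centralizers are abelian, two that meet nontrivially coincide. Hence, for $a\in A$,

$$U_i\cap aU_ja^{-1}\ne1\quad\Longrightarrow\quad i=j\ \text{ and }\ a\in U_i. \tag{1}$$

Form $A^+$ by amalgamating $A$, for all $i\in I$ at once, with a copy $C_i=u_i^R$ of $R$ along $U_i$. The Bass–Serre tree of $A^+$ has *$A$-vertices* $gA$ and *$C$-vertices* $gC_i$, with an edge $gU_i$ joining $gA$ to $gC_i$.

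By (1), a nontrivial element fixes at most one edge at each $A$-vertex. So it fixes at most one $C$-vertex, and it fixes no ray pointwise.

**Lemma 3.** *The group $A^+$ is good. A nontrivial element that fixes a vertex has centralizer isomorphic to $R$.*

*Proof.* Elements of finite order fix vertices, so $A^+$ is torsion-free. We place each $h\ne1$ in an abelian malnormal subgroup, which must then be its centralizer.

Suppose $h$ fixes a $C$-vertex, say $h\in C_i$. No nontrivial element of $C_i$ fixes a second $C$-vertex, so $C_i$ is malnormal.

Suppose $h$ fixes an $A$-vertex but no $C$-vertex, say $h\in A$. Its centralizer $Z$ in $A$ is not conjugate in $A$ to any $U_i$. So $Z\cong R$, and each nontrivial element of $Z$ fixes only the vertex $A$. Thus $Z\cap gZg^{-1}\neq1$ forces $g\in A$, and then $g\in Z$.

Otherwise $h$ translates along a unique line, its axis. The stabilizer of this line is torsion-free and acts faithfully on it, so it is an infinite cyclic group of translations. Its nontrivial elements all have this axis, so it is malnormal. ∎

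Put $\Gamma_0=F$, $\Gamma_{n+1}=\Gamma_n^+$ and $\Gamma=\bigcup_n\Gamma_n$. Each element of $\Gamma_n$ lies in a copy of $R$ in $\Gamma_{n+1}$, so it has an $N$th root for every $\pi$-number $N$. Roots are unique, because $\Gamma$ is torsion-free and all roots of $g\neq1$ lie in its abelian centralizer.

Thus $\Gamma$ is an $R$-group, and the inclusion of $F$ extends to a homomorphism $F^R\to\Gamma$. In particular, **if $S_0$ has a solution in $F^R$, it has one in some $\Gamma_n$.**

## 4. Normal forms

Keep $A$ and $A^+$ as above. Add an index $0\notin I$, with $u_0=1$ and $U_0=1$.

We use triples $(i,g,j)$ with $i,j\in I\cup\{0\}$. Such a triple goes *from $i$ to $j$*, has *value* $g$, and has inverse $(j,g^{-1},i)$. A *path* is a sequence of triples, each starting where the preceding one ends. Its value is the product of their values.

Choose a set $D_{ij}$ of representatives for the double cosets $U_iaU_j$ in $A$, omitting the double coset $U_i$ when $i=j$. In particular, $D_{00}=A\setminus\{1\}$. By (1), every element of a double coset that is not omitted is **uniquely** of the form

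$$v\,d\,v',\qquad v\in U_i,\quad d\in D_{ij},\quad v'\in U_j. \tag{2}$$

We choose the representatives so that $D_{ji}=D_{ij}^{-1}$, and so that $1\in D_{i0}$ for $i\in I$. This is possible because $U_iaU_i\ne U_ia^{-1}U_i$ for $a\notin U_i$. Indeed, if $a^{-1}=vav'$ with $v,v'\in U_i$, then $(av)^2=v'^{-1}v$ lies in $U_i$. It is nontrivial and commutes with $av$, so $av\in U_i$, a contradiction.

Consider the alphabet of

* *$D$-letters* $(i,d,j)$ with $d\in D_{ij}$, and
* *$C$-letters* $(i,c,i)$ with $i\in I$ and $c\in C_i\setminus\{1\}$.

No letter is its own inverse. Let $\Phi$ be the free group in which these letters form a basis together with its inverses. We usually denote a letter by its value. For $i\in I$, write $e_i$ for the $D$-letter $(i,1,0)$.

A *normal word* is either the empty word or a path from $0$ to $0$ of the form

$$d_0c_1d_1\cdots c_kd_k\qquad(k\ge0),$$

where the $d_t$ are $D$-letters and $c_t\in C_{i_t}\setminus U_{i_t}$. If its value is $h$, then the vertices

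$$A,\quad d_0C_{i_1},\quad d_0c_1A,\quad d_0c_1d_1C_{i_2},\quad\dots,\quad hd_k^{-1}C_{i_k},\quad hA \tag{3}$$

are successively adjacent, with no backtracking. They therefore form the geodesic from $A$ to $hA$. So a nonempty normal word has value $h\ne1$; for $k=0$ this holds by the definition of $D_{00}$.

We need two kinds of relation.

* A *triangle* is a closed path of value $1$ made of three $C$-letters.
* A *hexagon* is a closed path $d\,w\,d'\,w'\,d''\,w''$ of value $1$. Here $d,d',d''$ are $D$-letters, and each of $w,w',w''$ is either empty or a $C$-letter with value in some $U_i$.

Call an element of $\Phi$ *cheap* if it is a product of at most one conjugate of a hexagon and at most three conjugates of triangles. Conjugates and inverses of cheap elements are cheap.

**Lemma 4.** *Each $h\in A^+$ is the value of a unique normal word $\nu(h)$, and $\nu(h^{-1})=\nu(h)^{-1}$. If $h_1h_2h_3=1$, then $\nu(h_1)\nu(h_2)\nu(h_3)$ is cheap.*

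*Proof.* Let $V,W$ be nonempty normal words with $W\ne V^{-1}$. We claim that $VW$ can be turned into a nonempty normal word using free cancellation, at most one hexagon, and at most three triangles.

Cancel freely as far as possible. A normal word visits $0$ only at its ends, so if either word disappeared entirely we would have $W=V^{-1}$. Hence two letters meet at the junction. Since letters alternate, these two are of the same kind.

If they are $c,c'\in C_i$ with $cc'\notin U_i$, merge them using one triangle. The result is normal.

Otherwise the junction is $dd'$, or it is $dcc'd'$ with $cc'\in U_i\setminus\{1\}$. Using at most one triangle, write it as $dwd'$, where

$$d\in D_{li},\qquad w\in U_i,\qquad d'\in D_{ij},\qquad (w,d')\neq(1,d^{-1})\ \text{ if } l=j.$$

If $l=j$ and $dwd'\in U_j$, then $wd'\in d^{-1}U_j$. Uniqueness in (2) gives $w=1$ and $d'=d^{-1}$, which is excluded. So $dwd'=vd''v'$ with $v\in U_l$, $d''\in D_{lj}$ and $v'\in U_j$. Make this replacement using one hexagon.

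If $v\ne1$, then $l\neq0$, so $v$ is preceded by a letter in $C_l\setminus U_l$. Absorb $v$ into that letter using one triangle. Treat $v'$ in the same way. The result is normal and nonempty, which proves the claim.

Inverses of normal words are normal, so by the claim the values of normal words form a subgroup. It contains $A$, and it contains each $c\in C_i\setminus U_i$ as the value of $e_i^{-1}ce_i$. Hence it is $A^+$.

If $V\ne W$ are normal, then $VW^{-1}$ has the value of a nonempty normal word, which is not $1$. This gives uniqueness, and hence the formula for inverses.

Finally, if some $h_t=1$, then $\nu(h_1)\nu(h_2)\nu(h_3)=1$ in $\Phi$. Otherwise the claim turns $\nu(h_1)\nu(h_2)$ into $\nu(h_3)^{-1}$, so the product is cheap. ∎

## 5. Lifting paths with three sides

An *arrow over $A$* is a triple $(i,g,j)$ with $g\in A$. It is an *angle* if $i=j\ne0$ and $g\in U_i$. Otherwise it is a *side*. Thus a hexagon is a closed path of arrows over $A$ with exactly three sides. For the induction, we extend Lemma 4 to such paths one stage higher.

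Put $H=A^+$. Let $U_p=\langle u_p\rangle$ represent the conjugacy classes of cyclic centralizers of $H$. We use $p,q,r$ for these new indices and for $0$. Arrows, angles and sides over $H$ are defined with these indices.

We first choose the $u_p$ conveniently. By Lemma 3, $u_p$ is not conjugate into $A$ or into any $C_i$ when $p\ne0$. Cyclically reduce it in the amalgam and write its $A$-syllables in the form (2). Absorb the factors $v,v'$ into the cyclically adjacent $C$-syllables. This shows that a conjugate of $u_p$ is the value of a closed path

$$W_p=d_1c_1\cdots d_kc_k,\qquad k\ge1,\quad c_t\in C_{i_t}\setminus U_{i_t},$$

where the $d_t$ are $D$-letters. At every stage of the tower, we take $u_p$ to be this conjugate.

The path $W_p$ starts and ends at $i(p):=i_k$. Define elements of $\Phi$ by

$$\tilde u_p=e_{i(p)}^{-1}W_p\,e_{i(p)},\qquad \tilde u_0=1.$$

If $Ve_{i(p)}$ is a normal word, so is $VW_p\,e_{i(p)}$. Therefore

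$$\nu(h)\text{ ends in }e_{i(p)}\quad\Longrightarrow\quad\nu(hu_p)=\nu(h)\,\tilde u_p\ \text{ in }\Phi. \tag{4}$$

**Lemma 5.** *There is a map $\alpha\mapsto[\alpha]$ from arrows over $H$ to $\Phi$, with $[\alpha^{-1}]=[\alpha]^{-1}$ and $[0,g,0]=\nu(g)$, that has the following property. If $\alpha_1\cdots\alpha_s$ is a closed path of value $1$, then $[\alpha_1]\cdots[\alpha_s]$ is trivial when the path has no sides, and cheap when it has exactly three.*

*Proof.* For angles, put $[p,u_p^a,p]=\tilde u_p^{\,a}$. This settles paths with no sides. For a side, put

$$[p,g,q]=\tilde u_p^{\,m}\;\nu\big(u_p^{-m}g\,u_q^{m'}\big)\;\tilde u_q^{-m'}\qquad(m,m'\text{ large}). \tag{5}$$

We must show that the right-hand side is constant once both $m$ and $m'$ are large enough.

For $q\ne0$, the word $W_qW_q\cdots$ traces a ray $\rho_q$ from the vertex $A$, as in (3). For $m\ge1$, this ray enters $u_q^mA$ from $u_q^mC_{i(q)}$. The element $u_q$ shifts the ray into itself. Let $\rho_0$ be the single vertex $A$.

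The intersection $\rho_p\cap g\rho_q$ is finite. Otherwise $p,q\neq0$ and the intersection is a ray. Suitable positive powers of $u_p$ and $gu_qg^{-1}$ shift this ray by the same distance, so these powers are equal. Then (1), applied to $H$, says that $(p,g,q)$ is an angle, a contradiction.

Suppose $q\ne0$. Since the intersection is finite, for all $m\geq0$ and all $m'$ beyond a fixed bound, the geodesic from $u_p^mA$ to $gu_q^{m'}A$ ends by moving forward along $g\rho_q$. Put $h=u_p^{-m}gu_q^{m'}$. Then the geodesic from $A$ to $hA$ has penultimate vertex $hC_{i(q)}$. By (3), the last letter of $\nu(h)$ starts at $i(q)$ and has value in $U_{i(q)}$, so it is $e_{i(q)}$.

By (4), increasing $m'$ does not change (5). This is also true, trivially, when $q=0$. The same argument for the inverse side handles $m$. So (5) is well defined. It respects inverses because $\nu$ does, and it gives $[0,g,0]=\nu(g)$.

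Now take a closed path of value $1$ with three sides. Permute it cyclically and combine adjacent angles. It then has sides $(p,g_1,q)$, $(q,g_2,r)$, $(r,g_3,p)$ and expresses a relation

$$g_1u_q^a\,g_2u_r^b\,g_3u_p^c=1.$$

The elements

$$h_1=u_p^{-m}g_1u_q^{a+m},\qquad h_2=u_q^{-m}g_2u_r^{b+m},\qquad h_3=u_r^{-m}g_3u_p^{c+m}$$

have product $1$. For large $m$, formula (5) gives

$$[p,g_1,q]\,\tilde u_q^{\,a}\,[q,g_2,r]\,\tilde u_r^{\,b}\,[r,g_3,p]\,\tilde u_p^{\,c}
=\tilde u_p^{\,m}\,\nu(h_1)\nu(h_2)\nu(h_3)\,\tilde u_p^{-m}.$$

This is cheap by Lemma 4. ∎

## 6. Descent

Say that a system is *realized over $\Gamma_n$* if its variables can be assigned arrows over $\Gamma_n$, with each constant $b$ read as $(0,b,0)$, so that:

* every word becomes a closed path of value $1$;
* at most $M$ of the words have exactly three sides, and all the others have no sides.

The values of the arrows then form a solution in $\Gamma_n$.

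**Lemma 6.** *If a small system $S$ is realized over $\Gamma_n$ with $n\ge1$, then $\mathcal G$ has edges $S\to T\to S'$ such that $S'$ is realized over $\Gamma_{n-1}$.*

*Proof.* Put $A=\Gamma_{n-1}$ and $H=\Gamma_n$.

*The substitution edge.* Send each variable of $S$, with assigned arrow $\alpha$, to $[\alpha]\in\Phi$. Send each constant $b$ to $\nu(b)$, which is the letter $(0,b,0)$. By Lemma 5, at most $M$ words of $S$ have nontrivial image, and those images are cheap. Let $T$ consist of the at most $M$ hexagons and $3M$ triangles used to express them.

Choose a basis of $\Phi$ consisting of letters and containing all $(0,b,0)$ with $b\in B$. Identify these letters with the constants. At most $6M+9M=15M$ other basis letters occur in $T$. Identify them with distinct variables in $X$, and send all remaining basis letters to $1$. This makes $T$ a small system. The composite

$$F(B\cup X)\to\Phi\to F(B\cup X)$$

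gives a substitution edge $S\to T$, where variables not occurring in $S$ are sent to $1$.

*The root edge.* Each variable of $T$ is a triple, and each word of $T$ is a closed path of value $1$. These triples are arrows over $A$, except for those with value in some $C_i\setminus U_i$. Let $Y$ be the set of exceptional variables. They occur only in triangles.

Write each $y\in Y$ as $(i,u_i^{\xi_y},i)$ with $\xi_y\in R$. The triangles involving $Y$ say that

$$L\xi=\kappa,$$

where $L$ is an integer matrix and $\kappa$ is an integer vector collecting the exponents of the other letters. The matrix has $s\le3M$ rows, and the absolute values in each row sum to at most $3$. So every minor has absolute value at most $3^{3M}=27^M$.

By Smith normal form, the order of the torsion subgroup of $\mathbb Z^s/L\mathbb Z^Y$ is the greatest common divisor of the minors of size $\operatorname{rank}L$. This order is therefore at most $27^M$. Clearing the denominators of $\xi$ shows that the class of $\kappa$ is killed by a $\pi$-number. Hence its order $N$ is a $\pi$-number with $N\le27^M$, and

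$$L\eta=N\kappa\qquad\text{for some }\eta\in\mathbb Z^Y.$$

(If $Y$ is empty, take $N=1$.)

Put $S'=T[Y,N]$. Each triangle adds at most three commutators, so $S'$ has at most $M+3M+9M=13M$ words and is small. Assign to $y\in Y$ the angle $(i,u_i^{\eta_y},i)$, and to every other variable its own triple.

The hexagons are unchanged, and each has three sides. Every other word of $S'$ consists of angles at a single index $i$. The modified triangles have value $1$ because $L\eta=N\kappa$, the commutators because $U_i$ is abelian, and the remaining triangles because they are unchanged. So $S'$ is realized over $A$. ∎

*Proof of "only if" in Theorem 2.* By Section 3, $S_0$ has a solution $\sigma$ in some $\Gamma_n$. Assign to each variable $x$ the side $(0,\sigma(x),0)$. Each of the $M$ words of $S_0$ has three letters, so this realizes $S_0$ over $\Gamma_n$. Applying Lemma 6 $n$ times, we reach a system realized over $\Gamma_0=F$. That system has a solution in $F$. ∎

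This completes the proof of Theorem 1.

## 7. By-products

**Corollary 7.** *A system of $M$ three-letter equations with constants in a basis of $F$ has a solution in $F^{\mathbb Q_\pi}$ if and only if it has one in $F^{\mathbb Q_{\pi'}}$, where $\pi'=\{\ell\in\pi:\ell\le27^M\}$.*

*Proof.* The two sets of primes give the same graph $\mathcal G$. ∎

An exponential bound is necessary. For a basis element $b$ and a prime $\ell$, repeated squaring expresses $x^\ell=b$ by $O(\log \ell)$ three-letter equations. A homomorphism $F^R\to R$ with $b\mapsto1$ shows that this equation is solvable only if $\ell\in\pi$.

**Corollary 8.** *Solvability of finite systems over $F^{\mathbb Q}$ is in PSPACE, even when exponents are written in binary. The same holds over $F^{\mathbb Q_\pi}$ whenever membership of binary integers in $\pi$ is in PSPACE.*

*Proof.* Repeated squaring produces $S_0$ in polynomial time. With binary exponents, each small system has a description of polynomial size. Walk through $\mathcal G$ nondeterministically, storing only the current edge.

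For a root edge, guess $Y$ and $N$, and check by trial division that $N$ is a $\pi$-number. For a substitution edge, guess $T$ and the lists of its words to be used. After repeated squaring, the resulting system over a free group has polynomial size, so it can be tested in polynomial space by [DGH, Theorem 1]. The same applies to the final test in $F$. Savitch's theorem removes the nondeterminism. ∎

**Corollary 9.** *Let $G$ be a finitely generated torsion-free group in which centralizers of nontrivial elements are cyclic. Suppose that solvability of finite systems of equations over $G$ is decidable. Then Theorem 1 holds for $G^R$.*

*Proof.* The group $G$ is good. Indeed, suppose that $g\ne1$ and that a centralizer $Z$ meets $gZg^{-1}$ nontrivially. Then $g$ normalizes $Z\cong\mathbb Z$, so $1\ne g^2\in Z$, and hence $g\in Z$.

Choose a finite generating set $B$ with $B\cap B^{-1}=\varnothing$. The proof of Theorem 2 used only this property of $B$ and the fact that $\Gamma_0$ is good. So it applies with $\Gamma_0=G$. Construct $\mathcal G$ as before, treating $B$ as a set of formal letters, and test its vertices for solvability in $G$. Solutions in $G$ can be found by enumeration, since the hypothesis includes decidability of the word problem. ∎

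Torsion-free hyperbolic groups have cyclic centralizers, and solvability of equations over them is decidable [RS]. So Corollary 9 also recovers the main theorem of [KLM].
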